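# A short proof of the classification of Subset Vertex Cover on $H$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brettell, Oostveen, Pandey, Paulusma, Rauch and van Leeuwen classified the complexity of Subset Vertex Cover on $H$-free graphs, apart from three families of graphs $H$. We give a short, self-contained proof of their theorem. Their two algorithms, for $sP_2$-free and for $(sP_1+P_2+P_3)$-free graphs, are replaced by one: guess a bounded number of vertices, run a greedy scan, and compute a bipartite matching. The same algorithm works on $(sP_2+P_3)$-free graphs for every $s$, which settles one of the three open families.

## 1. Introduction

In **Subset Vertex Cover** we are given a graph $G=(V,E)$, a set $T\subseteq V$ of *terminals*, and an integer $k$. We must decide whether some set of at most $k$ vertices meets every edge that has an end in $T$.

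We write $H\subseteq_i G$ if $H$ is isomorphic to an induced subgraph of $G$. Otherwise $G$ is *$H$-free*. The path on $t$ vertices is $P_t$, the *claw* is $K_{1,3}$, the sign $+$ denotes disjoint union, and $sH$ consists of $s$ disjoint copies of $H$. We put $n=|V|$.

### Known results

The problem was introduced by Brettell, Johnson, Paesani and Paulusma [3], who solved it in polynomial time on $(sP_1+P_4)$-free graphs. The main theorem of Brettell et al. [4] is the following classification.

**Theorem A** ([4]). *Let $H$ be a graph that has none of the following forms, where $r\ge0$:*

1. *$rP_1+sP_2+P_3$ with $s\ge2$;*
2. *$rP_1+sP_2+P_4$ with $s\ge1$;*
3. *$rP_1+sP_2+P_t$ with $s\ge0$ and $t\in\{5,6\}$.*

*Then Subset Vertex Cover on $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $sP_1+P_2+P_3$, $sP_2$ or $sP_1+P_4$ for some $s\ge1$, and is NP-complete otherwise.*

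They also prove a companion dichotomy.

**Theorem B** ([4]). *On instances in which $G[T]$ is $H$-free, Subset Vertex Cover is polynomial-time solvable if $H\subseteq_i sP_2$ for some $s\ge1$, and is NP-complete otherwise.*

The proof in [4] is the only one we know of. Most of its work lies in two algorithms.

- For $sP_2$, it combines bipartite matching with the Balas–Yu bound on the number of maximal independent sets [1] and the enumeration algorithm of Tsukiyama et al. [12].
- For $sP_1+P_2+P_3$, it reduces to $s=0$ and calls the Brandstädt–Mosca algorithm for ordinary Vertex Cover [2]. That algorithm in turn calls one for claw-free graphs, although the algorithm of [9] could be used instead. The proof then guesses an uncovered edge and splits into two cases by the number of nontrivial cliques that remain. The second case needs a structural claim for three types of non-terminals, followed by a further case split.

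### What is new

We replace both algorithms, together with the cited bounds and Vertex Cover algorithms, by one elementary argument.

**Theorem 1.** *Fix $s\ge0$. One algorithm solves Subset Vertex Cover in time $O(n^{2s+3.5})$ on all instances in which $G$ is $(sP_2+P_3)$-free or $G[T]$ is $(s+1)P_2$-free.*

This is more than Theorem A needs. Since $rP_1+sP_2+P_3\subseteq_i(r+s)P_2+P_3$, the whole first exceptional family is polynomial-time solvable. This answers the first item of Open Problem 1 in [4]. We do not settle the other two families.

Section 2 proves Theorem 1. Sections 3 and 4 give the short known arguments for $sP_1+P_4$ and for hardness, so that no lemma of [3] or [4] is assumed. Section 5 deduces Theorems A and B. We use only three classical facts.

- **(F1)** A maximum independent set in a bipartite graph can be found in time $O(n^{2.5})$, by Kőnig's theorem and maximum matching [7].
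- **(F2)** A $P_4$-free graph with at least two vertices is disconnected or has a disconnected complement [11].
- **(F3)** Deciding whether a graph has an independent set of a given size is NP-complete [8].

Theorem 1 uses only (F1).

**Sources of the ideas.** Finishing with a bipartite matching comes from [4]. Ordering the vertices and discarding the earlier neighbours of an edge goes back to Farber [5]; see [2, Section 2]. The extensions of Farber's method in [2, 9] cover *all* independent sets by a few claw-free or $P_3$-free induced subgraphs; see [6] for recent work on such covers. We cover only *one* well-chosen optimal solution. A one-vertex exchange then supplies the required $P_3$, and the covering sets can be kept independent.

### Feasible sets

Call $I\subseteq V$ **feasible** if no terminal in $I$ has a neighbour in $I$. A set meets every edge with an end in $T$ exactly when its complement is feasible. Our task is therefore to find a largest feasible set.

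## 2. Proof of Theorem 1

Number the terminals $1,\dots,|T|$ arbitrarily, and identify each terminal with its number.

For $X\subseteq T$, let $\operatorname{greedy}(X)$ be the independent set obtained by scanning $X$ in increasing order and keeping each vertex that has no previously kept neighbour. For $v\in T$ and $Z\subseteq V$, put
$$D(v,Z)=\{x\in T:\ x<v\text{ and }x\text{ has a neighbour in }Z\}.$$

**Algorithm.** Try all sequences $(v_1,Z_1),\dots,(v_q,Z_q)$ with $0\le q\le s$, where $Z_i\subseteq V$, $v_i\in Z_i\cap T$, $|Z_1|=3$, and $|Z_i|=2$ for $i\ge2$. For each sequence, compute
$$A=\operatorname{greedy}\Big(T\setminus\bigcup_{i=1}^{q}D(v_i,Z_i)\Big)$$
and find a largest feasible subset of $A\cup(V\setminus T)$. Return the largest set found.

**Running time.** Since $A$ is independent, the feasible subsets of $A\cup(V\setminus T)$ are exactly the independent sets of the bipartite graph with sides $A$ and $V\setminus T$ and with the edges of $G$ between them. By (F1), each of the $O(n^{2s+1})$ sequences takes time $O(n^{2.5})$.

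**Correctness.** Among all largest feasible sets, choose $I$ so that the sum of its terminals is minimum. Put $J=I\cap T$. It suffices to show that $J\subseteq A$ for one of the sequences.

An **obstacle** is a pair $(u,v)$ of terminals such that $u<v$ and $v$ is the smallest neighbour of $u$ in $J$.

*Step 1: every obstacle $(u,v)$ extends to an induced path $v\,u\,w$ with $w\in I$.*

The terminal $v\in I$ has no neighbour in $I$, so $u\notin I$. If $v$ were the only neighbour of $u$ in $I$, then $(I\setminus\{v\})\cup\{u\}$ would be feasible, with the same size and a smaller sum. So $u$ has another neighbour $w\in I$, and $w$ is not adjacent to $v$.

*Step 2: at most $s$ rounds of deletions destroy all obstacles and preserve $J$.*

Start with $X=T$. In round $i=1,2,\dots$, stop if no obstacle has both vertices in $X$. Otherwise choose such an obstacle $(u_i,v_i)$ with $v_i$ as large as possible. Put
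$$Z_1=\{v_1,u_1,w\},\qquad Z_i=\{v_i,u_i\}\quad(i\ge2),$$
where $w$ is given by Step 1 for $(u_1,v_1)$. Delete $D(v_i,Z_i)$ from $X$.

No vertex of $J$ is deleted. Indeed, $v_i$ and $w$ lie in $I$ and so have no neighbour in $J$, while $u_i$ has no neighbour in $J$ smaller than $v_i$.

Let $(u,v)$ be an obstacle that is still in $X$ after round $i$. By the choice of $v_i$ we have $u<v\le v_i$. As $u$ was not deleted, it has no neighbour in $Z_i$. Hence $v\notin Z_i$, and so $v<v_i$. As $v$ was not deleted, it too has no neighbour in $Z_i$, and hence $u\notin Z_i$.

Thus the sets $Z_1,Z_2,\dots$ are pairwise disjoint, with no edges between them. If there were $s+1$ rounds of deletions, then $Z_1\cup\dots\cup Z_{s+1}$ would induce $sP_2+P_3$ in $G$, and the same set without $w$ would induce $(s+1)P_2$ in $G[T]$. Either hypothesis of the theorem excludes this. So the process produces one of the sequences tried by the algorithm.

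*Step 3: the final set $X$ satisfies $J\subseteq\operatorname{greedy}(X)$.*

Suppose not. Since $J\subseteq X$, there is a smallest $v\in J$ that the scan rejects. The scan has then kept a neighbour $u<v$ of $v$. It has also kept every vertex of $J$ smaller than $v$, so none of these is adjacent to $u$. Hence $(u,v)$ is an obstacle in $X$, a contradiction. $\square$

**Remark.** The proof also gives a polynomial-time algorithm for nonnegative rational vertex weights. Number the terminals in order of nonincreasing weight, so that the exchange in Step 1 loses no weight, and solve the bipartite problem by a minimum cut.

## 3. Graphs without $sP_1+P_4$

The following result and its argument are from [3].

**Proposition 2.** *For every fixed $s\ge0$, Subset Vertex Cover is polynomial-time solvable on $(sP_1+P_4)$-free graphs.*

*Proof.* For $U\subseteq V$, let $a(U)$ be the largest size of a feasible subset of $U$. Let $N[v]$ denote the closed neighbourhood of $v$. A feasible set either has no terminal, or contains a terminal $v$ and none of its neighbours. Therefore
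$$a(U)=\max\Big(\{|U\setminus T|\}\cup\{1+a(U\setminus N[v]):v\in U\cap T\}\Big).$$
If $G[U]$ is $(P_1+H)$-free and $v\in U$, then $G[U\setminus N[v]]$ is $H$-free. Applying the formula to depth $s$ thus leaves at most $n^s$ sets $U$, each inducing a $P_4$-free graph.

For such a set, $a(U)=|U|$ if $|U|\le1$. Otherwise (F2) lets us split $U$, in polynomial time, into nonempty sets $U_1,U_2$ with either no edges or all edges between them. In the first case,
$$a(U)=a(U_1)+a(U_2).$$
In the second case, a feasible set that meets both parts has no terminal, so
$$a(U)=\max\{a(U_1),\,a(U_2),\,|U\setminus T|\}.$$
This recursion makes $O(n)$ calls. $\square$

## 4. Hardness

We use Poljak's subdivision [10] and the reductions of [4]. The claw-free reduction is adjusted so that it starts from an arbitrary graph.

**Proposition 3.** *Subset Vertex Cover is NP-complete in each of the following settings:*

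1. *$G$ is $H$-free, for any fixed graph $H$ containing a cycle;*
2. *$G$ is claw-free;*
3. *$G$ is $2P_3$-free and $G[T]$ is a disjoint union of edges.*

*Proof.* Membership in NP is clear.

Replacing an edge $xy$ of a graph by a path $x\,a\,b\,y$ raises the independence number $\alpha$ by exactly one. Indeed, an independent set of the old graph misses $x$ or $y$, so it extends by $a$ or $b$. Conversely, take an independent set of the new graph. If it contains both $x$ and $y$, it avoids $a$ and $b$, and we delete $x$. Otherwise we delete its at most one vertex in $\{a,b\}$. Either way we obtain an independent set of the old graph.

Let $F$ be any graph, with $m$ edges, and let $F_r$ arise by subdividing every edge $2r$ times. Then $\alpha(F_r)=\alpha(F)+rm$. Choose an independent set $W$ of $F_r$, form $G$ by adding any edges inside $W$, and put $T=V(G)\setminus W$. The edges of $G$ with an end in $T$ are exactly the edges of $F_r$. So a largest feasible set has size $\alpha(F)+rm$.

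By (F3), it remains to choose $r$, $W$ and the added edges in each setting.

1. Take $r=|V(H)|$ and $W=\emptyset$. Every cycle of $G$ has more than $|V(H)|$ vertices, so $G$ is $H$-free.
2. Take $r=2$. Let $W$ be the union of the neighbourhoods $N_{F_2}(x)$ for $x\in V(F)$, which is independent in $F_2$. Make each $N_{F_2}(x)$ a clique. The neighbourhood of every vertex of $G$ is now a union of at most two cliques, so $G$ is claw-free.
3. Take $r=1$ and $W=V(F)$, and make $W$ a clique. Then $G[T]=mP_2$, so every induced $P_3$ meets the clique $W$. Hence $G$ is $2P_3$-free. $\square$

## 5. The classifications

If $H\subseteq_i H'$, then every $H$-free graph is $H'$-free. So algorithms pass from $H'$ to $H$, and hardness passes from $H$ to $H'$.

**Proof of Theorem A.** Both $sP_1+P_2+P_3$ and $sP_2$ are induced subgraphs of $(s+1)P_2+P_3$. Thus Theorem 1 and Proposition 2 give all the polynomial cases.

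If $H$ contains a cycle, an induced claw or an induced $2P_3$, then Proposition 3 gives NP-completeness. Any other $H$ is a disjoint union of paths, at most one of which has three or more vertices. That path has at most six vertices, since $2P_3\subseteq_i P_7$. So $H$ is $rP_1+sP_2$ or $rP_1+sP_2+P_t$ with $3\le t\le6$. Each such graph is either one of the polynomial cases or one of the stated exceptions. $\square$

**Proof of Theorem B.** If $H\subseteq_i sP_2$ for some $s$, apply Theorem 1. Otherwise every disjoint union of edges is $H$-free, and Proposition 3(3) applies. $\square$
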